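\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}

\title[The Dittert conjecture]
{A Short Proof of the Dittert Conjecture via a Second Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a nonnegative $n\times n$ matrix $A$ of total mass $n$, with row
sums $r_i$ and column sums $c_j$. Dittert's conjecture states that
$\prod_i r_i+\prod_j c_j-\per A\leq 2-n!/n^n$, with equality only when
every entry is $1/n$. We deduce it, for all $n\geq2$, from the van der
Waerden theorem. Jensen's inequality transfers the question to an extremal
problem for row-stochastic matrices. At a maximizer of that problem, the
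first-order conditions determine the second moment of a certain random sum
and also bound it from below. For $n\geq3$ the two results are compatible
only if the maximizer is doubly stochastic. The case $n=2$ is an identity.
No zero patterns are examined and no computer calculation is needed.
\end{abstract}

\maketitle

\section{Introduction}

The permanent of a square matrix $A=(a_{ij})$ of order $n$ is
\[
 \per A=\sum_{\sigma}\prod_{i=1}^n a_{i,\sigma(i)},
\]
where $\sigma$ runs over the permutations of $\{1,\ldots,n\}$. Denote by
$\mathcal K_n$ the set of nonnegative matrices of order $n$ with
$\sum_{i,j}a_{ij}=n$. To such a matrix, with row sums $r_i$ and column sums
$c_j$, we attach the numbers
\[
 R=\prod_{i=1}^n r_i,\qquad C=\prod_{j=1}^n c_j,\qquad
 P=\per A,\qquad \Phi(A)=R+C-P.
\]
Let $U_n$ be the matrix with all entries $1/n$, and let
$\gamma_n=n!/n^n$ be its permanent. The van der Waerden theorem of
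Egorychev and Falikman \cite{Egorychev,Falikman} says that $U_n$ minimizes
the permanent, and so maximizes $\Phi$, among doubly stochastic matrices.
Dittert proposed the following extension \cite[Conjecture~28]{Minc83}.

\begin{conjecture}[Dittert]\label{conj:dittert}
For $n\geq2$, the only maximizer of $\Phi$ on $\mathcal K_n$ is $U_n$.
\end{conjecture}

Order two is due to Sinkhorn \cite{Sinkhorn}. Hwang settled order three and
showed that a maximizer without zero entries must be $U_n$
\cite{Hwang86,Hwang87}. Cheon--Wanless ruled out partly decomposable
maximizers and those whose zeroes form one block \cite{CW}. In 2026,
preprints of Pang \cite{Pang} and Kafidov \cite{Kafidov} reached $n\geq17$
and $n=16$ by comparing a maximizer entrywise with a doubly stochastic
matrix. Computer-generated certificates were given for $n=4$ by
Li--Xiong--Yang \cite{LXY} and for $n=4,5$ by He et al.\ \cite{He}.

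The closest earlier work is that of Dai--Deng--Shi--Wu--Yang \cite{DDSWY},
which covers every dimension. Starting from the theorems of Hwang and
Cheon--Wanless, they reduce a maximizer with a zero entry to a
seven-parameter family. They exclude that family by a Bernstein certificate
with $77$ coefficients when $n=4$ and by coefficientwise polynomial
estimates when $n\geq5$, and they quote the cases $n=2,3$. We give a short
proof of their theorem that uses none of these partial results.

\begin{theorem}\label{thm:dittert}
Let $n\geq2$ and $A\in\mathcal K_n$. Then $\Phi(A)\leq2-\gamma_n$, with
equality exactly when $A=U_n$.
\end{theorem}

The main step concerns a different functional. Call a nonnegative matrix
$S$ of order $n$ row-stochastic if each row sums to $1$. If its column sums
are $\alpha_1,\ldots,\alpha_n$, put
\[
 G(S)=\prod_{j=1}^n\frac{1+\alpha_j}{2},\qquad
 \Psi(S)=(1-\per S)\,G(S)^2.
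\]

\begin{theorem}[Row-stochastic inequality]\label{thm:stochastic}
Let $n\geq3$ and let $S$ be row-stochastic of order $n$. Then
$\Psi(S)\leq1-\gamma_n$, with equality exactly when $S=U_n$.
\end{theorem}

Theorem~\ref{thm:dittert} follows by applying this twice, once after
normalizing the rows of $A$ and once after normalizing its columns. To prove
Theorem~\ref{thm:stochastic}, we let each row of a maximizer choose a column
at random and add up weights that measure the imbalance of the chosen
columns. The first-order conditions give the variance of this sum exactly.
They also give a lower bound for the probability that one specified column
is chosen twice, another is missed, and the rest are chosen once. Unless all
column sums equal $1$, these events alone contribute more than the entire
second moment.

Several ingredients have precedents. Our first-order conditions are the
analogue for $\Psi$ of Hwang's conditions for $\Phi$, and our variance
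identity is a counterpart of the eigenvalue equation that
\cite[Section~3]{DDSWY} combines with cut estimates for $7\leq n\leq13$.
Permanents with a repeated column, which appear here as probabilities, are
central to Egorychev's proof \cite{Egorychev}. Probabilistic readings of the
problem occur in \cite{Hajek} and \cite[Section~5]{DDSWY}. Other lower
bounds for the permanent of a row-stochastic matrix in terms of its column
sums are due to Gurvits--Leake \cite{GL} and Gurvits--Klein--Leake
\cite{GKL}. The first of these is tried on Dittert's problem in
\cite[Section~5]{DDSWY} and found too weak for $n=4,5,6$.

Section~\ref{sec:prelim} bounds $\Phi$ in terms of $\Psi$,
Section~\ref{sec:moment} proves Theorem~\ref{thm:stochastic}, and
Section~\ref{sec:completion} deduces Theorem~\ref{thm:dittert}.

\section{Preliminaries and the row-stochastic reduction}\label{sec:prelim}

\subsection{Standard facts}

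Expanding $R$ or $C$ produces every term of $P$, and AM--GM bounds both
products by $1$. Thus, on $\mathcal K_n$,
\begin{equation}\label{eq:basic}
 0\leq P\leq R\leq1,\qquad 0\leq P\leq C\leq1.
\end{equation}
For the same reasons, a row-stochastic $S$ has $0\leq\per S\leq1$ and
$0<G(S)\leq1$. The one result that we take from the literature is the
following.

\begin{theorem}[Egorychev, Falikman]\label{thm:vdw}
A doubly stochastic matrix of order $n$ has permanent at least $\gamma_n$,
and $U_n$ is the only one whose permanent equals $\gamma_n$.
\end{theorem}

The inequality is proved in \cite{Egorychev,Falikman} and the uniqueness in
\cite{Egorychev}.

\subsection{The two normalizations}

\begin{lemma}\label{lem:reduction}
Suppose that $A\in\mathcal K_n$ has positive row and column sums. Then the
row-stochastic matrices $S=(a_{ij}/r_i)$ and $T=(a_{ij}/c_j)^{\mathsf T}$
satisfy
\[
 \Phi(A)\leq1+\sqrt{\Psi(S)\Psi(T)}.
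\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:jensen}
 RC\leq G(S)G(T).
\end{equation}
The column sums of $S$ and $T$ are $\alpha_j=\sum_i a_{ij}/r_i$ and
$\beta_i=\sum_j a_{ij}/c_j$. With $t_{ij}=\frac12(1/r_i+1/c_j)$ we have
\[
 \frac{1+\alpha_j}{2c_j}=\sum_i\frac{a_{ij}}{c_j}\,t_{ij},\qquad
 \frac{1+\beta_i}{2r_i}=\sum_j\frac{a_{ij}}{r_i}\,t_{ij},\qquad
 \sum_{i,j}a_{ij}t_{ij}=n.
\]
The first two sums are weighted averages of the $t_{ij}$. Concavity of the
logarithm and the inequality $t\log t\geq t-1$ therefore give
\begin{align*}
 \log\frac{G(S)G(T)}{RC}
 &\geq\sum_{i,j}a_{ij}\Bigl(\frac1{c_j}+\frac1{r_i}\Bigr)\log t_{ij}\\
 &=2\sum_{i,j}a_{ij}t_{ij}\log t_{ij}
 \geq2\sum_{i,j}a_{ij}(t_{ij}-1)=0,
\end{align*}
which is \eqref{eq:jensen}.

For $u,v\in[0,1]$ we have $u+v-1\leq uv$. By \eqref{eq:basic}, it follows
that $\Phi(A)-1$ is at most each of the nonnegative numbers $(R-P)C$ and
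$(C-P)R$, and hence at most their geometric mean:
\[
 \Phi(A)-1\leq RC\sqrt{(1-P/R)(1-P/C)}.
\]
Since $\per S=P/R$ and $\per T=P/C$, the lemma follows from
\eqref{eq:jensen}.
\end{proof}

\section{The second-moment argument}\label{sec:moment}

In this section $n\geq3$, and $S=(s_{ij})$ is any maximizer of $\Psi$ on the
compact set of row-stochastic matrices. Let $\alpha_j$ be its column sums,
and put $p=\per S$. From $1-p\geq\Psi(S)\geq\Psi(U_n)=1-\gamma_n$ and
$\gamma_n=\prod_{k=1}^n(k/n)\leq2/n^2$ we obtain
\begin{equation}\label{eq:small}
 0\leq p\leq\gamma_n\leq\frac29,\qquad
 0\leq q:=\frac{p}{1-p}\leq\frac27.
\end{equation}

We measure the imbalance of the columns by
\[
 x_j=\frac{\alpha_j-1}{\alpha_j+1},\qquad
 z_j=\frac{1+\alpha_j}{2},\qquad
 m_\ell=\sum_j z_jx_j^\ell,\qquad W=m_2.
\]
Then $\sum_jz_j=n$, $m_1=0$ and $W\geq0$. Our aim is to prove $W=0$, which
says that $S$ is doubly stochastic. As $\alpha_j=z_j(1+x_j)$ and
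$1=z_j(1-x_j)$,
\begin{equation}\label{eq:moments}
 \sum_j\alpha_jx_j^\ell=m_\ell+m_{\ell+1},\qquad
 \sum_jx_j^\ell=m_\ell-m_{\ell+1}.
\end{equation}
In particular, $\sum_j\alpha_jx_j=W$ and $\sum_jx_j=-W$.

\subsection{The first-order conditions}

Let the rows choose columns $f(1),\ldots,f(n)$ independently, with
$\Pr(f(i)=j)=s_{ij}$, and define
\[
 X=2W+\sum_i x_{f(i)},\qquad\text{so that}\qquad \E X=3W.
\]
For $k\neq j$, let $E_{kj}$ be the event that column $k$ is chosen twice,
column $j$ is not chosen, and every other column is chosen once. These
events are pairwise disjoint. Writing $d_{kj}=x_k-x_j$, we have
\begin{equation}\label{eq:value}
 X=d_{kj}+W\quad\text{on }E_{kj}.
\end{equation}

\begin{lemma}\label{lem:first-order}
We have $\Var X=2qW$, and for all $k\neq j$,
\[
 2(1+q)\Pr(E_{kj})\geq q+\alpha_kd_{kj}.
\]
\end{lemma}

\begin{proof}
Let $p_{ij}$ be the permanent of $S$ with row $i$ and column $j$ deleted,
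and put $q_{ij}=p_{ij}/(1-p)=(1+q)p_{ij}$. Expansion of the permanent along
any row or column gives
\begin{equation}\label{eq:laplace}
 \sum_js_{ij}q_{ij}=q,\qquad \sum_is_{ij}q_{ij}=q.
\end{equation}
Since $\Psi(S)>0$, we may differentiate $\log\Psi$ at $S$:
\[
 \frac{\partial\log\Psi}{\partial s_{ij}}
 =\frac2{1+\alpha_j}-q_{ij}=1-x_j-q_{ij}.
\]
Moving a small mass from a positive entry $(i,k)$ to any entry $(i,j)$ keeps
the matrix row-stochastic, so it cannot increase $\Psi$. Hence
\begin{equation}\label{eq:kkt}
 q_{ij}+x_j\geq q_{ik}+x_k\qquad\text{whenever }s_{ik}>0.
\end{equation}

It follows that $q_{ij}+x_j$ takes a single value on the positive entries of
row $i$. By \eqref{eq:laplace}, that value is $q+\mu_i$, where
$\mu_i=\sum_js_{ij}x_j$. Thus $s_{ij}(x_j-\mu_i)=s_{ij}(q-q_{ij})$ for all
$i,j$. Using independence and then \eqref{eq:laplace}, we find
\begin{align*}
 \Var X&=\sum_{i,j}s_{ij}(x_j-\mu_i)x_j
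 =\sum_{i,j}s_{ij}(q-q_{ij})x_j\\
 &=q\sum_j\alpha_jx_j-q\sum_jx_j=2qW.
\end{align*}

Now fix $k\neq j$. The product $s_{ik}p_{ij}$ is the probability that row
$i$ chooses $k$ while the remaining rows choose each column other than $j$
once. Of these $n$ events, indexed by $i$, exactly two occur on $E_{kj}$ and
none occurs outside $E_{kj}$. So $2\Pr(E_{kj})=\sum_is_{ik}p_{ij}$, and
\eqref{eq:kkt} and \eqref{eq:laplace} give
\[
 2(1+q)\Pr(E_{kj})=\sum_is_{ik}q_{ij}
 \geq\sum_is_{ik}(q_{ik}+d_{kj})=q+\alpha_kd_{kj}.\qedhere
\]
\end{proof}

\subsection{Comparison of the two estimates}

\begin{proof}[Proof of Theorem~\ref{thm:stochastic}]
By \eqref{eq:value}, $\E X^2\geq\sum_{k\neq j}\Pr(E_{kj})(d_{kj}+W)^2$.
Multiply by $1+q$ and apply Lemma~\ref{lem:first-order} to both sides:
\begin{equation}\label{eq:key}
 (1+q)(2qW+9W^2)\geq
 \frac12\sum_{k\neq j}(q+\alpha_kd_{kj})(d_{kj}+W)^2.
\end{equation}
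It remains to expand the right side. The binomial theorem and
\eqref{eq:moments} give the following sums, to which the terms with $k=j$
contribute nothing:
\begin{align*}
 \sum_{k,j}d_{kj}&=0,\qquad
 \sum_{k,j}d_{kj}^2=2n(W-m_3)-2W^2,\\
 \sum_{k,j}\alpha_kd_{kj}&=2nW,\\
 \sum_{k,j}\alpha_kd_{kj}^2&=n(W+m_3)+2W^2+n(W-m_3)=2nW+2W^2,\\
 \sum_{k,j}\alpha_kd_{kj}^3
 &=n(m_3+m_4)+3W(W+m_3)+3W(W-m_3)-n(m_3-m_4)\\
 &=2nm_4+6W^2.
\end{align*}
The right side of \eqref{eq:key} is therefore
\[
 q\Bigl[n(W-m_3)+\Bigl(\tbinom n2-1\Bigr)W^2\Bigr]
 +nm_4+(2n+3)W^2+(n+2)W^3.
\]
We eliminate $m_3$ and $m_4$ by Cauchy--Schwarz, as in Pearson's inequality
between skewness and kurtosis:
\[
 W^2=\Bigl(\sum_jz_j\bigl(x_j^2-\tfrac q2x_j\bigr)\Bigr)^2
 \leq n\sum_jz_j\bigl(x_j^2-\tfrac q2x_j\bigr)^2
 =n\bigl(m_4-qm_3+\tfrac14q^2W\bigr).
\]
So the right side of \eqref{eq:key} is at least
\[
 n\bigl(q-\tfrac14q^2\bigr)W
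 +\Bigl[2n+4+\Bigl(\tbinom n2-1\Bigr)q\Bigr]W^2+(n+2)W^3.
\]
Each coefficient is nondecreasing in $n$, and we may replace $n$ by $3$:
\[
 (1+q)(2qW+9W^2)\geq\bigl(3q-\tfrac34q^2\bigr)W+(10+2q)W^2+5W^3.
\]
Equivalently,
\begin{align*}
 0&\geq W\Bigl[q-\tfrac{11}4q^2+(1-7q)W+5W^2\Bigr]\\
 &=W\Bigl[\bigl(1-\tfrac72q\bigr)(q+W)
   +\tfrac1{12}(3q-7W)^2+\tfrac{11}{12}W^2\Bigr].
\end{align*}
By \eqref{eq:small}, the last expression is at least $\frac{11}{12}W^3$.
Hence $W=0$, and $S$ is doubly stochastic. Since $p\leq\gamma_n$,
Theorem~\ref{thm:vdw} gives $S=U_n$. Thus $U_n$ is the only maximizer of
$\Psi$, and the maximum is $1-\gamma_n$.
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:dittert}]
For $n=2$, expansion shows that $\Phi(A)$ is the sum of the six pairwise
products of the four entries. As the entries add up to $2$,
\[
 \Phi(A)=2-\frac12\sum_{i,j}a_{ij}^2
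 =\frac32-\frac12\sum_{i,j}\Bigl(a_{ij}-\frac12\Bigr)^2.
\]
This is the assertion, because $2-\gamma_2=3/2$.

Let $n\geq3$. If $A$ has a zero row or column, then
$\Phi(A)\leq1<2-\gamma_n$ by \eqref{eq:basic}. Otherwise
Lemma~\ref{lem:reduction} and Theorem~\ref{thm:stochastic} give
\[
 \Phi(A)\leq1+\sqrt{\Psi(S)\Psi(T)}\leq2-\gamma_n.
\]
Equality requires $S=T=U_n$, that is, $a_{ij}=r_i/n=c_j/n$ for all $i,j$.
Then $A$ is constant along every row and every column, so $A=U_n$.
Conversely, $\Phi(U_n)=2-\gamma_n$.
\end{proof}

\section*{Statement on AI-assisted discovery and verification}

This proof was found and written by an AI language model. It has not been
refereed or checked in a proof assistant.

\end{document}
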